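# Tame self-injective algebras with 2-regular Gabriel quiver

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the tame self-injective algebras whose Gabriel quiver is 2-regular, in any characteristic and with any number of simple modules. Up to socle equivalence, a symmetric algebra of this kind is either a hybrid algebra or belongs to one further explicit family, whose members are derived equivalent to hybrid algebras. This answers a question of Erdmann and Skowroński. Without symmetry one obtains twisted versions of the same two classes. We also show that a self-injective algebra with 2-regular Gabriel quiver is tame if and only if its factor algebra by the cube of the radical is tame.

## 1. Introduction

This paper concerns the classification of tame self-injective algebras. Throughout, $K$ is an algebraically closed field, and an algebra is a finite-dimensional basic connected $K$-algebra. Finite type counts as tame. Two self-injective algebras are *socle equivalent* if their factor algebras by the socles are isomorphic.

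Tame blocks of group algebras led to the algebras of dihedral, semidihedral and quaternion type [E], which have at most three simple modules. Brauer graph algebras and weighted surface algebras [ES2] may have arbitrarily many. Erdmann and Skowroński united these last two classes in the *hybrid algebras* [ES1]. A hybrid algebra is defined on a 2-regular quiver, and it is called *regular* if this is its Gabriel quiver. They asked whether every tame symmetric algebra with 2-regular Gabriel quiver is a hybrid algebra, apart from a short list of exceptions and up to derived equivalence.

For local algebras the answer is contained in [R1] and [E, III.1]. The main result of [ES3] settles the case when all simple modules have period four, and [EHS] continues the study of this case for other quivers. The classification in [ES4] imposes conditions of dihedral type on the stable Auslander–Reiten quiver. Our first theorem answers the question with no homological hypothesis. The ladder algebras in it are defined in 2.3.

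**Theorem 1.1.** *Let $\Lambda$ be a symmetric algebra with 2-regular Gabriel quiver $Q$. The following are equivalent.*

*(i) $\Lambda$ is tame.*

*(ii) $\Lambda$ is socle equivalent to a regular hybrid algebra, or to a ladder algebra $L(r,m,\omega)$ with $rm\ge4$, where either $\omega=0$, or $\omega=1$ and $r\in\{1,3\}$.*

*(iii) $\Lambda$ is derived equivalent to a symmetric algebra which is socle equivalent to a regular hybrid algebra.*

*If $\operatorname{char}K\neq2$, or if $Q$ has no loops, then 'socle equivalent' may be replaced by 'isomorphic'.*

So up to derived equivalence the only exceptions are socle deformations in characteristic 2. The algebras $L(r,m,0)$ are skew Brauer graph algebras (see [So]), and for $r=3$ the ladder algebras are the higher tetrahedral algebras of [ES5].

Our second theorem allows any Nakayama automorphism.

**Theorem 1.2.** *Let $\Lambda$ be a self-injective algebra with 2-regular Gabriel quiver and radical $J$. The following are equivalent.*

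*(i) $\Lambda$ is tame.*

*(ii) $\Lambda/J^3$ is tame.*

*(iii) $\Lambda$ is socle equivalent to a twisted hybrid algebra or to a twisted ladder algebra.*

The proof starts from an idea in [ES1, Section 6]. There, Crawley-Boevey's theorem on the Auslander–Reiten translation is applied to families of modules of Loewy length two. We deduce from these families that some element of $J$ acts bijectively from $J/\operatorname{soc}_2\Lambda$ to $J^2/\operatorname{soc}\Lambda$. Left multiplication by the arrows then defines regular representations of quivers of type $\widetilde A$, and their decomposition into tubes is a decomposition of right $\Lambda$-modules. There are three possibilities. One forces wildness, and the other two give the two classes in Theorem 1.2.

The paper is organised as follows. Section 2 defines the algebras. Section 3 establishes the three possibilities, and Sections 4 and 5 find presentations in the two tame cases. Theorem 1.2 is proved in Section 6, and Theorem 1.1 in Section 7. For background we refer to [E] and [R2].

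## 2. Preliminaries and the two classes of algebras

### 2.1. The setup

Modules are finite-dimensional right modules, and paths are composed from left to right. Paths are *parallel* if they have the same source and the same target. A quiver is *2-regular* if every vertex is the source of exactly two arrows and the target of exactly two. For an arrow $\alpha$, we then write $\bar\alpha$ for the other arrow with the same source, and $\alpha^*$ for the other arrow with the same target.

We use the following known results.

**(T1)** Over a tame algebra, all but finitely many indecomposable modules $W$ of a given dimension satisfy $\tau W\cong W$ [CB1, Theorem D].

**(T2)** Tameness passes to factor algebras, to full subcategories, and to Galois coverings with infinite cyclic group [DS, Proposition 2]. The Tits form of a tame triangular algebra is non-negative on non-negative vectors [P].

**(T3)** Let $A$ be an algebra, let $F_1,\dots,F_k$ be polynomials with coefficients in $A$, and put $A_\lambda=A/(F_1(\lambda),\dots,F_k(\lambda))$. If $A_0$ is tame and $A_\lambda\cong A_1$ for all $\lambda\ne0$, then $A_1$ is tame ([G], [CB3, Theorem B]).

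**(T4)** String algebras [WW] and clannish algebras [CB2] are tame. So are the orbit algebras $\widehat C/G$, with $C$ tubular and $G$ an admissible infinite cyclic group [Sk].

**(T5)** A self-injective algebra $\Lambda$ is tame if and only if $\Lambda/\operatorname{soc}\Lambda$ is. Derived equivalence preserves symmetry [Ri2], and it preserves the representation type of self-injective algebras [Ri1, K].

### 2.2. Twisted hybrid algebras

Let $Q$ be connected and 2-regular. Let $f$ be a permutation of the arrows such that $f(\alpha)$ starts where $\alpha$ ends, and put $g(\alpha)=\overline{f(\alpha)}$. Then $f(\alpha)=g(\alpha^*)$ and $\bar\alpha=g(f^{-1}(\alpha))$. A *$g$-path* is a path $\alpha g(\alpha)g^2(\alpha)\cdots$, and an *$f$-step* is a subpath $\alpha f(\alpha)$. We fix the following data.

- Integers $\ell(\alpha)\ge2$, constant on $g$-orbits, such that the permutation $\nu(\alpha)=g^{\ell(\alpha)}(\alpha)$ satisfies $\nu(\bar\alpha)=\overline{\nu(\alpha)}$.
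- A union $\mathcal T$ of $f$-orbits on which $f^3=\nu$ and $\ell\ge3$.
- Scalars $c_\alpha\ne0$, and scalars $b_\alpha$ which are non-zero exactly for $\alpha\in\mathcal T$, such that $b_\alpha c_\alpha=b_{f(\alpha)}c_{\bar\alpha}$.

Let $B_\alpha$ and $A_\alpha$ be the $g$-paths starting with $\alpha$ of lengths $\ell(\alpha)$ and $\ell(\alpha)-1$. For $\alpha\in\mathcal T$ we have $\ell(\bar\alpha)\ge3$ and $B_{\bar\alpha}=A_{\bar\alpha}f^2(\alpha)$.

**Definition 2.1.** The *twisted hybrid algebra* for these data is $H=KQ/I$, where $I$ is generated by the following elements, for all arrows $\alpha$:

(1) $\alpha f(\alpha)-b_\alpha A_{\bar\alpha}$;

(2) $\alpha f(\alpha)g(f(\alpha))$ and $\alpha g(\alpha)f(g(\alpha))$;

(3) $c_\alpha B_\alpha-c_{\bar\alpha}B_{\bar\alpha}$.

The *regular hybrid algebras* of [ES1, Definition 2.1] are those where $\nu=1$, the scalars $c_\alpha$ are constant on $g$-orbits, and $b_\alpha=c_{\bar\alpha}$ on $\mathcal T$. For $\mathcal T=\emptyset$ we obtain, up to scalars, fractional Brauer graph algebras [LL].

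**Lemma 2.2.** *The algebra $H$ is self-injective with Gabriel quiver $Q$. It has a basis consisting of the $e_i$, the proper initial subpaths of positive length of the $B_\alpha$, and one path $B_\alpha$ for each vertex. Regular hybrid algebras are symmetric.*

*Proof.* By (2) and (3) we have $B_\alpha\gamma=0$ for every arrow $\gamma$. Together with (1) and (2), this shows that the given set spans $H$.

Define a linear form on $KQ$ by $\varphi(B_\alpha)=c_\alpha^{-1}$ and $\varphi(\alpha f(\alpha)f^2(\alpha))=b_\alpha c_{\bar\alpha}^{-1}$, with value zero on all other paths. The condition on the scalars gives
$$\varphi(\alpha p)=c_{g(\alpha)}c_\alpha^{-1}\,\varphi(p\,\nu(\alpha))$$
for every path $p$. Also $\varphi(wp)=0$ for each generator $w$ of $I$. Hence $\varphi(I)=0$. On the spanning set, the matrix of $\varphi(uv)$ has exactly one non-zero entry in each row and column. So the set is a basis and the form is non-degenerate. For a regular hybrid algebra it is symmetric. ∎

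### 2.3. Ladder algebras

For $r\ge1$, let $Q(r)$ have vertices $(s,a)$, with $s\in\mathbb Z/r$ and $a\in\{+,-\}$, and one arrow $\alpha^s_{ab}:(s,a)\to(s+1,b)$ for all $s,a,b$. The vertices $(s,\pm)$ form the *layer* $s$. Let $\pi_k(i,j)$ be the path of length $k$ from $i$ to $j$ whose inner vertices all have sign $-$, or zero if there is no such path. We omit $(i,j)$ when the endpoints are clear. Put
$$R^s_{ac}=\alpha^s_{a+}\alpha^{s+1}_{+c}-\alpha^s_{a-}\alpha^{s+1}_{-c}.$$

A *table* in an abelian group is a family $\rho=(\rho^s_{ac})$ of its elements. In additive notation, let
$$\partial\rho^s(a,d)=\rho^s_{a+}-\rho^s_{a-}-\rho^{s+1}_{+d}+\rho^{s+1}_{-d},\qquad \omega_s(\rho)=\rho^s_{++}-\rho^s_{+-}-\rho^s_{-+}+\rho^s_{--}.$$
We call $\rho$ *trivial* if there is a table $\epsilon$ with
$$\rho^s_{ac}=\epsilon^s_{a+}-\epsilon^s_{a-}+\epsilon^{s+1}_{+c}-\epsilon^{s+1}_{-c}.$$
Suppose a permutation $\nu$ of the vertices maps each layer $s$ to the layer $s+3$. We call $\rho$ *$\nu$-closed* if $\partial\rho^s(a,d)=0$ whenever $\nu(s,a)=(s+3,d)$.

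**Lemma 2.3.** *(a) If $\partial\rho=0$, then $\rho$ is trivial.*

*(b) If $\rho$ is $\nu$-closed, then $\rho$ is trivial or all $\omega_s(\rho)$ are non-zero.*

*(c) If $\rho$ is $\nu$-closed for $\nu=1$, then it differs by a trivial table from a table with $\rho^s_{++}=\omega$ for all $s$ and all other entries zero.*

*Proof.* We have $\partial\rho^s(+,d)-\partial\rho^s(-,d)=\omega_s$ and $\partial\rho^s(a,-)-\partial\rho^s(a,+)=\omega_{s+1}$.

(a) Here all $\omega_s$ vanish, so $\rho^s_{ac}=u_s+\kappa'_s[a=+]+\kappa_s[c=+]$, where a bracket is $1$ if its condition holds and $0$ otherwise. The hypothesis gives $\kappa'_{s+1}=\kappa_s$. Take $\epsilon^s_{ab}=u_s[b=+]+\kappa_{s-1}[a=b=+]$.

(b) The two identities give $\omega_{s+1}=\pm\omega_s$. If these all vanish, then $\partial\rho^s(a,d)$ does not depend on $a,d$, so it is zero and (a) applies.

(c) Now $\omega_{s+1}=\omega_s=:\omega$. The table in the statement is $\nu$-closed. Subtract it and apply (b). ∎

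**Definition 2.4.** Let $\ell\ge3$, and let $\nu$ be a permutation of the vertices of $Q(r)$ mapping each layer $s$ to the layer $s+\ell$. Let $\rho$ be a table in $K$, which is zero unless $r\mid\ell-3$. If $\ell\ge4$ and $\rho\ne0$, assume that $\rho$ is $\nu$-closed. If $\ell=3$, assume that $1+\rho$ is a $\nu$-closed table in the group $K^*$. The *twisted ladder algebra* is $L=KQ(r)/I$, where $I$ is generated by

(1) the elements $R^s_{ac}-\rho^s_{ac}\pi_{\ell-1}$;

(2) the paths of length $\ell$ from any vertex $i$ to a vertex different from $\nu(i)$, and all paths of length $\ell+1$.

The *ladder algebra* $L(r,m,\omega)$ is the case where $\ell=rm$, $\nu=1$, $\rho^s_{++}=\omega$ for all $s$, and the other entries are zero. Thus $\omega=0$ unless $r\in\{1,3\}$.

**Lemma 2.5.** *The algebra $L$ is self-injective with Gabriel quiver $Q(r)$. It has a basis consisting of the $e_i$, the paths $\pi_k(i,j)$ with $1\le k<\ell$, and the $\pi_\ell(i,\nu(i))$. Ladder algebras are symmetric.*

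*Proof.* Use (1) to remove inner vertices with sign $+$. This preserves endpoints and never shortens a path, so it is compatible with (2). The only other ambiguity is $\alpha^s_{a+}\alpha^{s+1}_{++}\alpha^{s+2}_{+d}$. For $\ell\ge4$ its two reductions differ by $\partial\rho^s(a,d)\pi_\ell$. For $\ell=3$ they are multiples of $\pi_3$ with ratio $\partial(1+\rho)^s(a,d)$. In both cases they agree in $L$, and the diamond lemma gives the basis.

Take a linear form $\varphi$ which is non-zero on each $\pi_\ell(i,\nu(i))$. Then $\varphi(uv)$ vanishes on basis paths of total length greater than $\ell$, and it pairs length $k$ perfectly with length $\ell-k$. So it is non-degenerate.

For $L(r,m,\omega)$, give the value $1$ to each closed path of length $\ell$, and add $\omega$ for each closed path of length three with all signs $+$. This form is invariant under rotation of paths and vanishes on $I$. ∎

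## 3. Multiplication by arrows

### 3.1. Notation

In Sections 3 to 5, $\Lambda$ is self-injective with 2-regular Gabriel quiver $Q$ and radical $J$. Fix a linear form $\varphi$ such that $\varphi(uv)$ is non-degenerate. The $k$-th socle $\Sigma_k$ of $\Lambda$ is the same on both sides, and it is the left and the right orthogonal of $J^k$. Each $e_i\Sigma_1$ is one-dimensional, and $\varphi$ is non-zero on it. Since $Q$ is 2-regular, $\Sigma_1\subseteq J^2$ and hence $\Sigma_2\subseteq J$. We define bimodules
$$M=J/\Sigma_2,\qquad N=J^2/\Sigma_1,\qquad V=M/MJ=M/JM,\qquad U=N/NJ=N/JN.$$
The form puts $M$ and $N$ in duality. So $\dim M=\dim N$, and for $x\in e_iJe_j$ the multiplication maps
$$x\cdot{}:e_jM\to e_iN\quad\text{and}\quad{}\cdot x:Me_i\to Ne_j\tag{3.1}$$
are transposes of each other.

We represent the arrows by elements of $J$, chosen so that those in $\Sigma_2$ span $(\Sigma_2+J^2)/J^2$. These arrows are called *short*. The others are *long*, and they form a basis of $V$.

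On $\Sigma_2\times\Sigma_2$ the form has kernel $\Sigma_2\cap J^2$ on both sides. Hence it pairs the short arrows ending at $j$ perfectly with the short arrows starting at $j$. In particular
$$\dim e_jV=\dim Ve_j.\tag{3.2}$$

A *zigzag* is the set of arrows in a component of the separated quiver of $Q$. It consists of arrows
$$y_s:i_s\to j_s,\qquad z_s:i_{s+1}\to j_s\qquad(s\in\mathbb Z/q),$$
where the $i_s$ are distinct and the $j_s$ are distinct. Each vertex is an $i_s$ for exactly one zigzag, and a $j_s$ for exactly one.

### 3.2. A rank condition

We consider the following condition.

**(R)** Left multiplication by some $x\in J$ is a bijection $M\to N$.

**Lemma 3.1.** *If $\Lambda/J^3$ is tame, then (R) holds.*

*Proof.* We work over $A=\Lambda/J^3$. Fix a zigzag $Z$, and let $P=\bigoplus_se_{i_s}A$. Let $x_Z$ be a linear combination of the arrows in $Z$ with non-zero coefficients, and put
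$$W=P/(x_ZA+PJ^2).$$
The corresponding representation of the separated quiver is one-dimensional at each vertex of $Z$, and all its maps are non-zero. So $W$ is indecomposable and its socle has dimension $q$. Varying $x_Z$ gives infinitely many isomorphism classes, and by (T1) we may assume $\tau W\cong W$.

The top of $\Omega W=x_ZA+PJ^2$ is isomorphic to $\operatorname{soc}\tau W$, so it has dimension $q$. The $q$ elements $x_Ze_{j_s}$ are linearly independent modulo $PJ^2$, hence they generate $\Omega W$. It follows that $PJ^2=x_ZJ$.

Let $x$ be the sum of the $x_Z$ over all zigzags. Then $xJ+J^3=J^2$ in $\Lambda$, and so $xJ=J^2$. Now use $\dim M=\dim N$. ∎

### 3.3. Three types of zigzags

Assume (R). By Nakayama's lemma we may take $x$ to be a linear combination of the arrows. By (3.1), right multiplication by $x$ is also bijective. So $x$ induces bijections $V\to U$ on both sides, and $\dim e_iU=\dim e_iV$.

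Suppose there are two long arrows $i\to j$. The determinant of multiplication $e_jV\to e_iU$ is then a non-zero quadratic form on $e_iVe_j$. We call its zeros *singular*. They are the elements for which the maps (3.1) are not bijective, and they lie on at most two lines. *We choose the two arrows so that each singular line contains one of them.*

Fix a zigzag, and put $y=\sum y_s$ and $z=\sum z_s$. Left multiplication by its arrows makes the spaces $e_{j_s}M$ and $e_{i_s}N$ into a representation $X$ of a quiver of type $\widetilde A_{2q-1}$. By (R), every indecomposable summand of $X$ has defect zero. Therefore
$$X=X^y\oplus X^z\oplus X^0,$$
where

- on $X^y$, the map $y$ is bijective and $y^{-1}z$ is nilpotent;
- on $X^z$, the map $z$ is bijective and $z^{-1}y$ is nilpotent;
- on $X^0$, both $y$ and $z$ are bijective.

The three parts lie in different tubes, so there are no non-zero maps between them. Right multiplication by an element of $\Lambda$ is an endomorphism of $X$. Hence *the three parts consist of right $\Lambda$-submodules*. If $q=1$ then $X^0=0$, by the choice of arrows.

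Suppose the zigzag has no short arrow. We call it *cuspidal* if $X=X^y$ or $X=X^z$, and *doubled* if $X=X^0$. Thus it is doubled exactly when each arrow $i\to j$ in it acts injectively on $e_jV$. All remaining zigzags, including those with a short arrow, are called *split*.

**Lemma 3.2.** *For the arrows $\beta:i\to j$ of a split zigzag there are right modules $M_\beta$ and $N_\beta$ with the following properties.*

*(a) $e_jM=M_\beta\oplus M_{\beta^*}$ and $e_iN=N_\beta\oplus N_{\bar\beta}$.*

*(b) $\beta$ maps $M_\beta$ isomorphically onto $N_\beta$, and $\beta M_{\beta^*}\subseteq N_{\bar\beta}$.*

*(c) $M_\beta$ is zero if $\beta$ is short, and has simple top if $\beta$ is long.*

*(d) If $\beta$ and $\bar\beta$ are parallel, then $\beta M_{\beta^*}\subseteq NJ$.*

*Proof.* Let $d(y_s)$ be the dimension of the top of the $X^y$-part of $e_{j_s}M$, and define $d(z_s)$ in the same way. Let $h$ be the corresponding number for $X^0$, which does not depend on $s$. Put $l(\beta)=1$ for long arrows and $l(\beta)=0$ for short arrows. By (3.2), and since $\dim e_iU=\dim e_iV$, we have
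$$d(\beta)+d(\beta^*)+h=l(\beta)+l(\beta^*),\qquad d(\beta)+d(\bar\beta)+h=l(\beta)+l(\bar\beta).$$
So $d-l$ is constant on the $y_s$ and constant on the $z_s$.

If some arrow is short, it acts as zero. Then $h=0$, and $d=l$ holds at this arrow and hence everywhere. Otherwise $d(y_s)+d(z_s)+h=2$. Since the zigzag is split, two of these three numbers are $1$ and the third is $0$.

If $h=1$, add $X^0$ to whichever of $X^y,X^z$ is zero. In all cases we now have two parts, on which $y$ and $z$ respectively are bijective. Their components are the required modules.

In (d) we have $q=1$, so $X^0=0$. Then $(\beta^*)^{-1}\beta$ is a nilpotent endomorphism of $M_{\beta^*}$, and by (c) it maps this module into its radical. ∎

By (3.1), the representation defined by right multiplication is dual to $X$. The same three parts vanish, so a zigzag has the same type for $\Lambda$ and for $\Lambda^{\rm op}$. In the split case we obtain left modules ${}_\beta M\subseteq Me_i$ with the dual properties, and
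$$\varphi({}_{\bar\beta}M\cdot N_\beta)=0.\tag{3.3}$$

**Proposition 3.3.** *Assume (R). If some zigzag is cuspidal, then $\Lambda/J^3$ is wild.*

*Proof.* We may assume $X=X^y$. The nilpotent map $\theta=y^{-1}z$ sends $e_{j_s}V$ to $e_{j_{s+1}}V$ and commutes with the right action of the $e_k$. Since $\dim Ve_k\le2$, we have $\theta^2=0$. Moreover $\theta$ is non-zero on each $e_{j_s}V$, because $z_sx\ne0$ in $U$.

Choose $\gamma_s\in e_{j_s}Ve_{k_s}$ such that $\delta_{s+1}:=\theta\gamma_s$ is non-zero. Then $\gamma_s,\delta_s$ form a basis of $e_{j_s}V$, and the vertices $k_s$ are distinct. The elements $y_s\gamma_s$ and $y_s\delta_s$ form a basis of $e_{i_s}U$, and in $U$ we have
$$z_s\gamma_s=y_{s+1}\delta_{s+1},\qquad z_s\delta_s=0.$$

The algebra $\Lambda/(J^3+\Sigma_1)$ is graded by path length. In the covering given by this grading, take the full subcategory on the $i_s$, $j_s$ and $k_s$, placed in degrees $0$, $1$ and $2$ respectively. It has an infinite cyclic covering with the same arrows and relations, but with $s\in\mathbb Z$.

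In this second covering, consider the full subcategory on the commutative square $i_1\to j_0,j_1\to k_0$, together with the arms
$$j_0\leftarrow i_0\to j_{-1},\qquad j_1\to k_1\leftarrow j_2\to k_2.$$
Its only relation is the commutativity of the square. Give $j_{-1},i_0,j_0,i_1,k_0,j_1,k_1,j_2,k_2$ the dimensions $2,4,6,4,4,6,4,2,1$. The Tits form takes the value $145-162+16=-1$, and (T2) completes the proof. ∎

For $q=1$ this is the familiar obstruction $K[u,v]/(u^2,uv^2,v^3)$ from the classification of local algebras [R1].

## 4. The doubled case

**Proposition 4.1.** *Assume (R), and suppose some zigzag is doubled. Then $\Lambda$ is socle equivalent to a twisted ladder algebra. If $\Lambda$ is symmetric, this can be taken to be a ladder algebra.*

*Proof.* (1) *The quiver.* In a doubled zigzag we have $q\ge2$, and every arrow $i\to j$ gives isomorphisms $e_jVe_k\cong e_iUe_k$. So $\dim e_{j_s}Ve_k$ is independent of $s$. We have $\dim Ve_k\le2$ and $\dim e_{j_s}V=2$. Hence $q=2$, and there are two vertices $k\ne k'$, each receiving one long arrow from $j_0$ and one from $j_1$.

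These four arrows form a zigzag. All eight paths from $i_0,i_1$ to $k,k'$ through $j_0,j_1$ are non-zero in $U$. So each of the four arrows acts injectively by right multiplication, and the new zigzag is doubled. Repeating this and using connectedness, we find that $Q=Q(r)$ and all zigzags are doubled.

(2) *A basis.* For an arrow $i\to j$ we have $e_jM\cong e_iN\ne0$. Now $e_jMJ^k\neq0$ if and only if $e_jJ^{k+3}\ne0$, and $e_iNJ^k\ne0$ if and only if $e_iJ^{k+3}\ne0$. So all $e_i\Lambda$ have the same Loewy length $\ell+1\ge4$. In particular $\Sigma_1=J^\ell$ and $U=J^2/J^3$.

By (1), the two paths occurring in $R^s_{ac}$ are non-zero multiples of each other modulo $J^3$. Therefore parallel paths of length $k$ are non-zero multiples of each other modulo $J^{k+1}$. Let $\nu$ be the Nakayama permutation. A path of length $\ell$ starting at $i$ is then non-zero exactly when it ends at $\nu(i)$. Every shorter path from $i$ extends to such a path. So $\Lambda$ has the basis in Lemma 2.5, and the paths in Definition 2.4(2) vanish.

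(3) *The relations.* Define a table $\sigma$ in $K^*$ by
$$\alpha^s_{a+}\alpha^{s+1}_{+c}\equiv\sigma^s_{ac}\,\alpha^s_{a-}\alpha^{s+1}_{-c}\pmod{J^3}.$$
Reducing $\alpha^s_{a+}\alpha^{s+1}_{++}\alpha^{s+2}_{+d}$ in two ways shows that $\partial\sigma^s(a,d)=1$ whenever this path is not in $J^4$. Rescaling the arrows changes $\sigma$ by an arbitrary trivial table. If $\ell=3$, then $\sigma$ is $\nu$-closed, and we put $\rho=\sigma-1$.

Let $\ell\ge4$. Then $\partial\sigma=1$, and by Lemma 2.3(a) we may assume $\sigma=1$. Suppose inductively that all $R^s_{ac}$ lie in $J^k$, where $3\le k\le\ell-1$. Write $R^s_{ac}\equiv\rho^s_{ac}\pi_k$ modulo $J^{k+1}$, with $\rho=0$ unless $r\mid k-2$. The identity
$$R^s_{a+}\alpha^{s+2}_{+d}-R^s_{a-}\alpha^{s+2}_{-d}=\alpha^s_{a+}R^{s+1}_{+d}-\alpha^s_{a-}R^{s+1}_{-d}$$
gives $\partial\rho^s(a,d)\pi_{k+1}\in J^{k+2}$. Replacing each $\alpha^s_{ab}$ by $\alpha^s_{ab}-\epsilon^s_{ab}\pi_{k-1}$ subtracts from $\rho$ the trivial table defined by $\epsilon$.

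If $k\le\ell-2$, then $\partial\rho=0$, so we can make $\rho$ zero and pass to $k+1$. For $k=\ell-1$ we find that $\rho$ is zero or $\nu$-closed.

In both cases the relations of a twisted ladder algebra $L$ hold modulo $\Sigma_1$. Comparing bases gives $\Lambda/\Sigma_1\cong L/\operatorname{soc}L$. If $\Lambda$ is symmetric, then $\nu=1$ and $r\mid\ell$, and we apply Lemma 2.3(c). ∎

## 5. The split case

In this section we assume (R), and that all zigzags are split.

### 5.1. The permutations

**Lemma 5.1.** *There are permutations $f,g$ as in 2.2 with the following properties.*

*(a) If $\beta$ is short, then $g(\beta)$ is short and $\beta g(\beta)\ne0$.*

*(b) If $\beta$ is long, then $g(\beta)$ spans the top of $M_\beta$, and $g^{-1}(\beta)$ spans the top of ${}_\beta M$.*

*(c) The paths $\beta g(\beta)$ with $\beta$ long form a basis of $U$. In $U$, the path $\beta f(\beta)$ is a multiple of $\bar\beta g(\bar\beta)$.*

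*Proof.* The perfect pairing of short arrows in 3.1 allows us to choose $g$ as in (a).

For a long arrow $\beta:i\to j$, let $v_\beta\in e_jV$ span the top of $M_\beta$. It lies in some $e_jVe_k$. For short $\beta$ put $v_\beta=0$. By Lemma 3.2, the non-zero $\beta v_\beta$ form a basis of $U$, and $\beta v_{\beta^*}\in K\bar\beta v_{\bar\beta}$. We claim:

$(\dagger)$ If $\beta v_{\beta^*}\ne0$ in $U$, then $\beta,\bar\beta$ are not parallel, and neither are $v_\beta,v_{\beta^*}$.

The first part is Lemma 3.2(d). Suppose $v_\beta$ and $v_{\beta^*}$ both end at $k$. Then both arrows ending at $k$ start at $j$. Since $v_{\bar\beta}$ also ends at $k$, the arrow $\bar\beta$ ends at $j$. This contradicts the first part.

If $\dim e_jVe_k=1$, then $v_\beta$ is a multiple of an arrow. If $\dim e_jVe_k=2$, then $(\dagger)$ gives $\beta^*v_\beta=0$. So $v_\beta$ is singular, and it is again a multiple of an arrow. Call this arrow $g(\beta)$. This defines a permutation $g$ satisfying (c). Dually there is a permutation $\tilde g$ of the long arrows such that $\tilde g^{-1}(\beta)$ spans the top of ${}_\beta M$.

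Suppose $g$ and $\tilde g$ differ on the arrows ending at $j$. Then each of the four paths $\beta\gamma$ through $j$ is a $g$-path or a $\tilde g$-path, so it is non-zero in $U$. By $(\dagger)$, the arrows ending at $j$ are not parallel, and neither are those starting at $j$.

By (c) or its dual, $\beta\gamma$ is a multiple in $U$ of a path starting with $\bar\beta$ or of a path ending with $\gamma^*$. The middle vertex of this path is not $j$, so the path is $\bar\beta\gamma^*$. It follows that the zigzag of $\beta$ consists of the four arrows $\beta,\beta^*,\bar\beta,\overline{\beta^*}$, each of which acts injectively by left multiplication. So it is doubled, a contradiction. Hence $g=\tilde g$ on long arrows. ∎

### 5.2. The choice of arrows

Put $E_{g(\beta)}=M_\beta$. Then $e_iM=E_\alpha\oplus E_{\bar\alpha}$ for the arrows $\alpha,\bar\alpha$ starting at $i$, and $\alpha$ spans the top of $E_\alpha$. Define $\ell(\alpha)=\dim E_\alpha+2$. The next lemma should be compared with the description of biserial algebras in [VC].

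**Lemma 5.2.** *The modules $E_\alpha$ are uniserial, and $\ell$ is constant on $g$-orbits. After changing the long arrows by elements of $J^2$, we have $\alpha f(\alpha)\in\Sigma_2$ and $A_\alpha\in\Sigma_2$ for all $\alpha$.*

*Proof.* Let $\eta:N\to M$ be the natural map. Its image is $MJ$ and its kernel is $\operatorname{soc}N$. For long $\alpha:i\to j$, choose $u_\alpha\in e_iJe_j$ which generates $E_\alpha$ and is congruent to $\alpha$ modulo $J^2$.

The composite of $u_\alpha\cdot{}:E_{g(\alpha)}\to e_iN$ with the projection to $N_\alpha$ is surjective on tops, hence bijective. Therefore $u_\alpha E_{g(\alpha)}\cong E_{g(\alpha)}$, and
$$e_iN=u_\alpha E_{g(\alpha)}\oplus N_{\bar\alpha}.\tag{5.1}$$

The tops of $E_\alpha J$ and $E_{\bar\alpha}J$ are the images of $\alpha J$ and $\bar\alpha J$ in $MJ/MJ^2$, and their sum is direct. By Lemma 5.1(c), the class of $\alpha f(\alpha)$ lies in both, so it is zero. Thus the top of $E_\alpha J$ is spanned by $\alpha g(\alpha)$, and
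$$E_\alpha J=\eta(u_\alpha E_{g(\alpha)})\cong E_{g(\alpha)}/\operatorname{soc}E_{g(\alpha)}.\tag{5.2}$$
By induction on $k$, all $E_\alpha J^k/E_\alpha J^{k+1}$ have dimension at most one. So $E_\alpha$ is uniserial, and (5.2) gives $\ell(\alpha)=\ell(g(\alpha))$.

By (5.1) there is a unique homomorphism $\psi_\alpha:E_{f(\alpha)}\to E_{g(\alpha)}$ such that $u_\alpha(v-\psi_\alpha v)\in N_{\bar\alpha}$ for all $v$. It is zero on tops, by Lemma 5.1(c). By (5.2), the image of $u_\alpha(v-\psi_\alpha v)$ in $M$ lies in $\eta(u_\alpha E_{g(\alpha)})\cap\eta(N_{\bar\alpha})$. This intersection is zero, because the socle is compatible with (5.1). For short $\alpha$ put $\psi_\alpha=0$.

Replace each long arrow $\alpha$ by an element $\alpha'$ representing $(1-\psi_{f^{-1}(\alpha)})(u_\alpha)$, with $\alpha'\equiv\alpha$ modulo $J^2$. Keep the short arrows. For long $\alpha$ we have just shown that $u_\alpha f(\alpha)'=0$ in $M$. The map $1-\psi_{f^{-1}(\alpha)}:E_\alpha\to M$ is an injective homomorphism of right modules. Hence $\alpha'f(\alpha)'=0$ in $M$, and $\alpha'$ generates a copy of $E_\alpha$. This has length $\ell(\alpha)-2$, so the new path $A_\alpha$ is zero in $M$. For short $\alpha$ both assertions are clear. ∎

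With these arrows, $M$ is spanned by the $g$-paths starting with $\alpha$ of lengths $1,\dots,\ell(\alpha)-2$, where $\alpha$ runs through the long arrows. Since the $\alpha g(\alpha)$ generate $N$, this module is spanned by the $g$-paths of lengths $2,\dots,\ell(\alpha)-1$. By dimension, both sets are bases. In particular, the $A_\alpha$ with $\alpha$ long form a basis of $\operatorname{soc}N$.

**Lemma 5.3.** *After a further change of the long arrows by elements of $J^2\cap\Sigma_3$, we have*
$$\alpha f(\alpha)\equiv b_\alpha A_{\bar\alpha}\pmod{\Sigma_1},$$
*where $b_\alpha=0$ unless $\alpha$ and $\bar\alpha$ are long.*

*Proof.* Write $\alpha f(\alpha)\equiv a_\alpha A_\alpha+b_\alpha A_{\bar\alpha}$ in the basis of $\operatorname{soc}N$. By Lemma 5.1(c), $a_\alpha\ne0$ is possible only if $\ell(\alpha)\ge4$. In this case write $a_\alpha A_\alpha=\alpha\epsilon_{f(\alpha)}$, where $\epsilon_{f(\alpha)}\in J^2\cap\Sigma_3$ is a multiple of a $g$-path starting with $g(\alpha)$. Otherwise put $\epsilon_{f(\alpha)}=0$.

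Replace every arrow $\gamma$ by $\gamma-\epsilon_\gamma$. Modulo $\Sigma_1$, the product $\alpha f(\alpha)$ changes by $-a_\alpha A_\alpha-\epsilon_\alpha f(\alpha)$. The second term is either a multiple of $A_{\bar\alpha}$, or a multiple of a path of length at least three with an $f$-step, which lies in $\Sigma_1$.

Products of at least three arrows do not change modulo $\Sigma_1$. Neither does $A_\alpha$ when $\ell(\alpha)=3$, since both its arrows lie in $\Sigma_3$. This gives the required congruence, and the bases above remain bases. ∎

### 5.3. The relations

**Lemma 5.4.** *Let $\alpha$ be long. Then $\sigma A_\alpha=0$ and $A_\alpha\gamma=0$ for arrows $\sigma,\gamma$, unless the product is a $g$-path. Moreover $B_\alpha\neq0$ for every arrow $\alpha$.*

*Proof.* For $\ell(\alpha)\ge4$, the products in question have an $f$-step and length at least four, so they vanish.

Let $\ell(\alpha)=3$ and $\sigma=f^{-1}(\alpha)=g^{-1}(\bar\alpha)$. We may assume $\sigma$ is long. By Lemma 5.1(b) there are $u\in{}_{\bar\alpha}M$ and $v\in M_\alpha$ which are congruent to $\sigma$ and $g(\alpha)$ modulo $J^2+\Sigma_2$. If $\alpha_0$ is the original representative of $\alpha$, then $\varphi(u\alpha_0v)=0$ by (3.3). Since $v$ and $\alpha$ lie in $\Sigma_3$,
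$$\varphi(u\alpha_0v)=\varphi(\sigma\alpha v)=\varphi(\sigma\alpha g(\alpha)).$$
As $\sigma A_\alpha$ lies in some $e_i\Sigma_1$, it is zero. On the other side, Lemma 5.3 gives $\alpha g(\alpha)f(g(\alpha))=b_{g(\alpha)}\alpha A_{f(\alpha)}$, and this vanishes by what we have just shown.

For long $\alpha$ we have $A_{g(\alpha)}\notin\Sigma_1$, so $B_\alpha=\alpha A_{g(\alpha)}\ne0$. For short $\alpha$ use Lemma 5.1(a). ∎

**Proposition 5.5.** *The algebra $\Lambda$ is socle equivalent to a twisted hybrid algebra $H$. The relations (2) and (3) of Definition 2.1 hold in $\Lambda$ itself, with $c_\alpha=\varphi(B_\alpha)^{-1}$.*

*Proof.* The paths $B_\alpha$ and $B_{\bar\alpha}$ both span $e_i\Sigma_1$. This gives (3), and shows that they have the same target. The distinct arrows $\nu(\alpha)$ and $\nu(\bar\alpha)$ start at this target, so $\nu(\bar\alpha)=\overline{\nu(\alpha)}$.

Let $\mathcal T=\{\alpha\mid b_\alpha\ne0\}$, and suppose $f(\sigma)\in\mathcal T$. Computing $\sigma f(\sigma)f^2(\sigma)$ in two ways gives
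$$b_\sigma A_{\bar\sigma}f^2(\sigma)=b_{f(\sigma)}B_\sigma\ne0.$$
Hence $\sigma\in\mathcal T$, so $\mathcal T$ is a union of $f$-orbits. By Lemma 5.4, $A_{\bar\sigma}f^2(\sigma)$ is the $g$-path $B_{\bar\sigma}$. This means $g(f^2(\sigma))=\nu(\bar\sigma)$, that is, $f^3(\sigma)=\nu(\sigma)$. Applying $\varphi$ gives $b_\sigma c_\sigma=b_{f(\sigma)}c_{\bar\sigma}$. So we have data as in 2.2.

The relations (2) follow from Lemmas 5.3 and 5.4, and (1) holds modulo $\Sigma_1$. Comparing bases gives $\Lambda/\Sigma_1\cong H/\operatorname{soc}H$. ∎

## 6. Tameness

**Proposition 6.1.** *Every twisted ladder algebra $L$ is tame.*

*Proof.* (1) Let $\rho=0$. Put $\varepsilon_s=e_{(s,+)}$ and $a_s=\sum_a(\alpha^s_{a+}-\alpha^s_{a-})$. Then $L/\operatorname{soc}L$ is given by a cyclic quiver with arrows $a_s$ and an idempotent loop $\varepsilon_s$ at each vertex, subject to
$$a_sa_{s+1}=0,\qquad a_s\varepsilon_{s+1}a_{s+1}\cdots\varepsilon_{s+\ell-1}a_{s+\ell-1}=0.$$
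This algebra is clannish, hence tame.

(2) Let $\ell\ge4$. Multiplying all arrows by $\lambda$ replaces $\rho$ by $\lambda^{\ell-3}\rho$. Apply (T3) and part (1).

(3) Let $\ell=3$. If the table $1+\rho$ in $K^*$ is trivial, we rescale the arrows and apply (1). Otherwise $\omega_s(1+\rho)\ne1$ for all $s$, by Lemma 2.3(b).

The algebra $L$ is graded by path length. In the corresponding covering, the socle of each projective lies three layers beyond its top. So this covering is the repetitive category of the algebra $C$ on three consecutive layers. Now $C$ is an extension of a hereditary algebra of type $\widetilde A_3$ by two simple regular modules from homogeneous tubes. The condition $\omega_s\ne1$ says that these tubes are different. Hence $C$ is tubular of type $(2,2,2,2)$ [R2], and (T4) applies. ∎

The next proof extends the use of degenerations in [ES2].

**Proposition 6.2.** *Every twisted hybrid algebra $H$ is tame.*

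*Proof.* Call an $f$-orbit *tight* if it is contained in $\mathcal T$ and $\ell=3$ on it.

(1) Suppose all $f$-orbits are tight. Then $Q$ has no parallel arrows. Indeed, $\bar\alpha=\alpha^*$ would give $g(\bar\alpha)=f(\alpha)$, and then $B_{\bar\alpha}=\bar\alpha f(\alpha)f^2(\alpha)$ would not be a $g$-path. Each arrow $i\to j$ acts bijectively from $e_jM$ to $e_iN$. So (R) holds, with $x$ the sum of the arrows $y_s$ of all zigzags, and all zigzags are doubled. Apply Propositions 4.1 and 6.1.

(2) Suppose some $f$-orbit is not tight. Consider the bipartite graph whose vertices are the $f$-orbits and the $g$-orbits, and whose edges are the arrows of $Q$. It is connected. For each tight orbit, choose a path in this graph to an $f$-orbit which is not tight, and give its edges the values $-1,+1,\dots,-1,+1$.

Add these functions and average over the powers of $\nu$. All $g$-orbits, and all $f$-orbits in $\mathcal T$, are $\nu$-stable. So we obtain a $\nu$-invariant function $u$ with sum $0$ on each $g$-orbit and sum $-1$ on each tight orbit.

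Put $w=1/\ell+\epsilon u$ for small rational $\epsilon>0$, and extend $w$ additively to paths. By $\nu$-invariance, $w(B_\alpha)=1$ for all $\alpha$. For $\alpha\in\mathcal T$, the weight of $\alpha f(\alpha)f^2(\alpha)$ is three times the mean of $w$ on the $f$-orbit of $\alpha$, so it is less than $1$. Since $B_{\bar\alpha}=A_{\bar\alpha}f^2(\alpha)$, we obtain
$$w(\alpha f(\alpha))<w(A_{\bar\alpha})\qquad(\alpha\in\mathcal T).$$

Multiply $w$ by a positive integer to make it integral. The substitution $\alpha\mapsto\lambda^{w(\alpha)}\alpha$ multiplies each $b_\alpha$ in the presentation of $H/\operatorname{soc}H$ by a positive power of $\lambda$. At $\lambda=0$ we obtain a string algebra. Now apply (T3), (T4) and (T5). ∎

**Proof of Theorem 1.2.** Clearly (i) implies (ii). Assume (ii). Then (R) holds by Lemma 3.1, and no zigzag is cuspidal by Proposition 3.3. So (iii) follows from Proposition 4.1 or Proposition 5.5. Finally, (iii) implies (i) by Propositions 6.1 and 6.2 and (T5). ∎

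**Remark 6.3.** The proof gives a test by linear algebra. The algebra $\Lambda$ is tame if and only if (R) holds and no zigzag is cuspidal. Both conditions can be read off from the multiplication $V\times V\to U$.

## 7. Symmetric algebras

Let $\Lambda$ be tame and symmetric with 2-regular Gabriel quiver, and take $\varphi$ to be symmetric. We are either in the doubled case or in the split case.

### 7.1. The scalars

Suppose first that two short arrows $i\to j$ are parallel. Then both arrows starting at $j$ are short and end at $i$. So these are all the arrows, and $J^3=0$. Choose dual bases for $\varphi(uv)$ if $i\ne j$, and an orthonormal or hyperbolic basis if $i=j$. This shows that $\Lambda$ is a regular hybrid algebra with $\mathcal T=\emptyset$. We exclude this case from now on.

**Lemma 7.1.** *In the split case, $\Lambda$ is socle equivalent to a regular hybrid algebra. The ladder algebras with $rm=3$ are regular hybrid algebras.*

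*Proof.* We have $\varphi(A_{g(\alpha)}\alpha)=\varphi(B_\alpha)\ne0$. For long $\alpha$, Lemma 5.4 gives $\nu(\alpha)=\alpha$. For short $\alpha$, the arrow $\nu(\alpha)$ is short and parallel to $\alpha$, so again $\nu(\alpha)=\alpha$.

By symmetry, $c_\alpha$ is constant on $g$-orbits, and $\varphi(\alpha f(\alpha)f^2(\alpha))=b_\alpha c_{\bar\alpha}^{-1}$ is constant on the $f$-orbits in $\mathcal T$. Rescale one arrow in each such orbit to make this value $1$.

For a ladder algebra with $rm=3$, identify the signs with $\mathbb Z/2$ and put $g(\alpha^s_{ab})=\alpha^{s+1}_{b,a+b}$. Then $f^3=g^3=1$, and $\alpha f(\alpha)$ is a non-zero multiple of $\bar\alpha g(\bar\alpha)$. The paths $B_\alpha$ are closed, hence non-zero. The paths in Definition 2.1(2) are not closed, hence zero. Rescaling as above and comparing dimensions, we obtain a regular hybrid algebra with $\mathcal T=Q_1$. ∎

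### 7.2. Socle deformations

**Lemma 7.2.** *Assume that $\operatorname{char}K\ne2$ or that $Q$ has no loops. Then $\Lambda$ is isomorphic to the regular hybrid algebra, or the ladder algebra, to which we have shown it to be socle equivalent.*

*Proof.* The dimensions agree, and only the relations (1) of Definition 2.1 or 2.4 may fail. Such a relation lies in the socle of $\Lambda$, so it vanishes if $\varphi$ vanishes on it. This is automatic unless its paths are closed.

Let $\alpha\beta$ be a closed path with $\beta$ long, and let $\lambda\in K$. Choose $\epsilon\in\Sigma_2$ parallel to $\beta$, such that $\varphi(\alpha\epsilon)=\lambda$ and $\varphi(\gamma\epsilon)=0$ for all other arrows $\gamma$. Replace $\beta$ by $\beta+\epsilon$. Products of three or more arrows are unchanged, and products of two change only within the socle.

The value $\varphi(\alpha\beta)=\varphi(\beta\alpha)$ changes by $\lambda$, or by $2\lambda$ if $\alpha=\beta$. The only other change on paths of length two is that $\varphi(\beta^2)$ increases by $\varphi(\epsilon^2)$. This term is zero if $\alpha$ is long, since then $\epsilon\in J^2$.

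In the doubled case all arrows are long, and the relations in question are closed only for $r\le2$. Make $\varphi$ zero on all closed paths of length two. If $r=1$, then adjust $\varphi(\alpha_{++}^2)$ to be $\omega\varphi(\pi_{\ell-1})$.

In the split case we need $\varphi(\alpha f(\alpha))=b_\alpha\varphi(A_{\bar\alpha})$ whenever $\alpha f(\alpha)$ is closed. Then $\alpha$ and $f(\alpha)$ are not both short, since otherwise $f(\alpha)$ and $g(\alpha)$ would be parallel short arrows. We treat first the cases where one of them is short, then the remaining cases with $f(\alpha)\ne\alpha$, and finally the loops fixed by $f$.

We must check that no step disturbs an earlier one. The rotated path $f(\alpha)\alpha$ can occur in another relation in two ways. If it is an $f$-step, then $f^2(\alpha)=\alpha$, both arrows lie outside $\mathcal T$, and both relations require the value zero. If it equals $A_{\bar\beta}$ with $\beta\in\mathcal T$, then $f^2(\beta)=g(\alpha)=\beta$. So $\beta$ is fixed by $f$, and it is treated last. ∎

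### 7.3. Mutation of ladder algebras

**Proposition 7.3.** *Suppose we are in the doubled case, with $\ell=rm\ge4$. Then $\Lambda$ is derived equivalent to a tame symmetric algebra $\Lambda'$ with 2-regular Gabriel quiver, all of whose zigzags are split. If $Q$ has no loops, then the quiver of $\Lambda'$ has none.*

*Proof.* Write $P_s^\pm=e_{(s,\pm)}\Lambda$. By part (2) of the proof of Proposition 4.1, every arrow $\alpha:i\to j$ satisfies $\alpha J=e_iJ^2$ and $J\alpha=J^2e_j$. So multiplication by $\alpha^{s-1}_{+-}$ is a left approximation $P^-_s\to P^+_{s-1}$ by the modules $P^+_{s'}$. Let $T_s$ be its cone. Then
$$T=\bigoplus_s(P_s^+\oplus T_s)$$
is a mutation of $\Lambda$, and it is a tilting complex because $\Lambda$ is symmetric [AI]. Put $\Lambda'=\operatorname{End}(T)$. It is tame and symmetric by (T5).

Let $S_s$ be the top of $P_s^-$, and let $Y_s=P_s^+/\alpha^s_{++}\Lambda$. The module $Y_s$ has length two and socle $S_{s+1}$. For $Z=Y_s$ and for $Z=S_s[1]$, the space $\operatorname{Hom}(T,Z[k])$ is one-dimensional if $k=0$ and zero otherwise. So these objects correspond to the simple $\Lambda'$-modules.

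The kernel of multiplication by $\alpha^s_{++}$ on $P^+_{s+1}$ has dimension two. It is generated by the path $\pi_{\ell-1}$ ending at $(s,-)$. Hence the minimal projective resolution of $Y_s$ begins
$$P_s^-\to P_{s+1}^+\to P_s^+\to Y_s\to0.$$
Both differentials induce zero on $\operatorname{Hom}(-,Y_{s'})$ and on $\operatorname{Hom}(-,S_{s'})$. We obtain
$$\dim\operatorname{Ext}^1(Y_s,Y_{s'})=\dim\operatorname{Ext}^1(S_s,S_{s'})=\delta_{s',s+1},$$
$$\dim\operatorname{Ext}^2(Y_s,S_{s'})=\delta_{s',s},\qquad\dim\operatorname{Hom}(S_s,Y_{s'})=\delta_{s',s-1}.$$
So the quiver of $\Lambda'$ has the arrows
$$Y_s\to Y_{s+1},\qquad Y_s\to S_s,\qquad S_s\to S_{s+1},\qquad S_s\to Y_{s-1}.$$
It is 2-regular, and it has loops only if $r=1$.

Suppose $\Lambda'$ is in the doubled case. Then two of its vertices have the same successors, which forces $r\mid3$. Also all diagonal entries of its Cartan matrix are equal. But $\dim\operatorname{End}(P_s^+)=m+1$, whereas the Euler form gives
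$$\dim\operatorname{End}(T_s)=\begin{cases}2(m+1)-2m=2&\text{if }r=3,\\ 2(m+1)-2(m-1)=4&\text{if }r=1.\end{cases}$$
In both cases equality would give $rm=3$, a contradiction. ∎

**Proof of Theorem 1.1.** Assume (i). By Proposition 4.1 and 7.1, $\Lambda$ is socle equivalent to a regular hybrid algebra or to some $L(r,m,\omega)$ with $rm\ge4$. In the second case, rescaling all arrows makes $\omega$ equal to $0$ or $1$. This proves (ii).

Statement (iii) follows from Proposition 7.3 and 7.1. Each of (ii) and (iii) implies (i), by Section 6 and (T5). The last assertion follows from Lemma 7.2, applied to $\Lambda$ and to $\Lambda'$. ∎

**Remark 7.4.** The ladder algebras cannot be omitted from Theorem 1.1(ii). For a regular hybrid algebra, $J/\Sigma_2$ is a direct sum of uniserial modules. For a ladder algebra with $rm\ge4$, no generator of $e_iJ/\Sigma_2$ generates a uniserial submodule. This distinction depends only on the factor algebra by the socle.
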